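# Weak solutions and uniqueness for viscoelastoplastic fluids without stress diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the incompressible viscoelastoplastic fluid of geodynamics, with the Zaremba–Jaumann stress rate and a nonsmooth convex dissipation potential. Without stress diffusion, only energy-variational solutions were known to exist. We prove that the stress converges strongly as the diffusion vanishes. This gives global weak solutions for large data in two and three dimensions, and the flow rule holds along almost every particle path. For materials with a yield stress we prove that weak solutions are unique in two dimensions, and in three dimensions under Serrin's condition on one velocity. The initial stress need only be measurable, and the velocity need not be Lipschitz.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $0<T<\infty$, $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Write $\mathbb M$ for the symmetric trace-free matrices. Let $\psi:\mathbb M\to[0,\infty]$ be convex and lower semicontinuous, with $\psi(0)=0$. For $\mu>0$ and $\eta,\gamma\ge0$ consider

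$$\partial_tv+v\cdot\nabla v-\mu\Delta v+\nabla P=\eta\operatorname{div}S+f,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\tag{1.1}$$

$$\partial_tS+v\cdot\nabla S+\partial\psi(S)-\gamma\Delta S\ni H(S,\nabla v),\tag{1.2}$$

with Neumann conditions for $S$ if $\gamma>0$. Here $(\nabla v)_{ij}=\partial_jv_i$ and

$$H(Z,L)=\eta L^s+[L^a,Z],$$

where $L^s,L^a$ are the symmetric and skew parts of $L$, and $[W,Z]=WZ-ZW$. Note that

$$\big(H(Z,L)-H(A,L)\big):(Z-A)=0,\qquad |H(A,L)|\le(\eta+2|A|)|L|.\tag{1.3}$$

The geodynamical model (see [1, 2]) has $\gamma=0$, with $\psi(Z)=\frac a2|Z|^2$ for $|Z|\le\sigma$ and $\psi=\infty$ otherwise. The number $\sigma$ is the yield stress.

Let $L^2_{\rm div}$ and $V$ be the closures of the solenoidal $C_c^\infty$ fields in $L^2$ and $H^1$. Let $\mathbb P$ be the Helmholtz projection and $\mathcal A=-\mu\mathbb P\Delta$ the Stokes operator. We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^aL^b=L^a(0,T;L^b(\Omega))$. Throughout,

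$$v_0\in L^2_{\rm div},\qquad S_0\in L^2(\Omega;\mathbb M),\qquad \psi(S_0)\in L^1(\Omega),\qquad f\in L^2H^{-1}.\tag{1.4}$$

Given $S\in L^\infty L^2$, a *Leray–Hopf solution* of (1.1) is a weakly continuous weak solution $v\in L^\infty L^2\cap L^2V$ with $v(0)=v_0$ and

$$\tfrac12\|v(t)\|^2+\int_{Q_t}\big(\mu|\nabla v|^2+\eta S:\nabla v\big)\le\tfrac12\|v_0\|^2+\int_0^t\langle f,v\rangle .\tag{1.5}$$

In both definitions below, $S\in L^\infty L^2$ and $v$ is a Leray–Hopf solution.

**Weak solutions ($\gamma=0$).** There is $G\in L^1(Q;\mathbb M)$ with $G\in\partial\psi(S)$ a.e. such that, for all scalar $\phi\in C^1_c([0,T)\times\overline\Omega)$,

$$\int_Q S(\partial_t\phi+v\cdot\nabla\phi)+\big(H(S,\nabla v)-G\big)\phi+\int_\Omega S_0\phi(0)=0.\tag{1.6}$$

**Generalized solutions ($\gamma>0$).** We have $S\in L^2H^1$ and, for a.e. $t$,

$$\begin{aligned}\tfrac12\|(S-Z)(t)\|^2&+\int_{Q_t}\partial_tZ:(S-Z)+\gamma\nabla S\cdot\nabla(S-Z)+\psi(S)-\psi(Z)\\&\le\tfrac12\|S_0-Z(0)\|^2+\int_{Q_t}(v\cdot\nabla S):Z+H(Z,\nabla v):(S-Z)\end{aligned}\tag{1.7}$$

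for all bounded $\mathbb M$-valued $Z\in H^1L^2\cap L^2H^1$. This is the definition in [1] with fewer test functions, so it includes the generalized solutions considered there.

### 1.2 Previous results

For $\gamma>0$, Eiter, Hopf and Mielke [2] constructed generalized solutions. As $\gamma\to0$, the commutator in $H$ becomes a product of two weakly convergent sequences. Eiter, Hopf and Lasarzik [1] therefore replaced (1.2) by a relative energy inequality and obtained *energy-variational* solutions. They proved that these coincide with a strong solution, if there is one with $v$ in a Serrin class and $S\in W^{1,1}L^2\cap L^2(W^{1,3}\cap L^\infty)$. Later work on compressible and two-phase versions also uses energy-variational solutions [3, 4]. For a related model, [5] keeps an unidentified "Jaumann defect" in the limit equation.

For linear $\partial\psi$, Lions and Masmoudi [6] obtained weak solutions by propagation of compactness. Their method was developed for Giesekus-type models in [7, 8]. It is described in [1] as unavailable for nonlinear, nonsmooth potentials.

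The uniqueness results I know for non-diffusive Oldroyd-type models require regularity of the stress, for example Besov, Hölder or Sobolev regularity [9, 10, 11].

### 1.3 New results

**Theorem A (existence and vanishing diffusion).** *Assume (1.4).*

1. *For $\gamma=0$ there is a weak solution.*
2. *Let $(v_n,S_n)$ be any generalized solutions with $\gamma_n\to0$. A subsequence converges to a weak solution, with*
$$S_n\to S\ \text{ in }L^2(Q),\qquad v_n\to v\ \text{ in }L^a(0,T;V)\ \text{ for all }1\le a<2.$$
3. *Every weak solution satisfies the flow rule as an ordinary differential inclusion along almost every particle path. Moreover $S\in C([0,T];L^2)$ and*
$$\tfrac12\|S(t)\|^2+\int_{Q_t}G:S=\tfrac12\|S_0\|^2+\eta\int_{Q_t}S:\nabla v.\tag{1.8}$$
*If $S$ is bounded or $\psi$ is rotation invariant, then $G\in L^2(Q)$.*

In particular, for these potentials and data, the energy-variational solutions constructed in [1] are weak solutions. A diagonal argument gives solutions on $[0,\infty)$.

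**Theorem B (uniqueness).** *Assume also that $\partial\Omega$ is smooth, $f\in L^\infty(Q)$, and $\psi(Z)=\infty$ for $|Z|>\sigma$. Let $\gamma=0$.*

1. *If $d=2$, there is exactly one weak solution.*
2. *Let $d=3$, $3<\rho<\infty$ and $2/s+3/\rho=1$. If $v_0\in L^\rho$ and some weak solution has $v\in L^sL^\rho$, then it is the only weak solution.*
3. *If $d=3$ and $v_0\in L^6$, the hypothesis of part 2 holds for small $T$. It holds for every $T$ if*
$$\mu^{-1}\|v_0\|_6+\mu^{-2}\big(\eta\sigma+\|f\|_{L^\infty}\big)\le c(\Omega).$$

Thus the geodynamical model has a unique global weak solution in the plane, and in three dimensions at small Reynolds number, for every measurable $S_0$ with $|S_0|\le\sigma$. Whenever uniqueness holds, the whole sequence in Theorem A converges.

For $\eta=0$, (1.1) is the Navier–Stokes system, so a condition on $v$ in part 2 is to be expected. The abstract nonlocal potentials also allowed in [1] are not treated here.

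### 1.4 Method

For Theorem A we localize the relative energy inequality to individual particle paths. On each path a strong solution of the flow rule always exists, so a weak–strong argument applies unconditionally. The control of velocity oscillations by stress oscillations follows [6, 7, 8]. Testing with constant points of the graph of $\partial\psi$ is Bénilan's idea [12].

For Theorem B we compare two solutions through their relative flow map $\Phi$, following the Lagrangian approach of Hoff [13] and Danchin–Mucha [14]. Here $\nabla v$ contains a singular integral of a bounded function, and we have no bound on $\|\nabla\Phi\|_\infty$. The key observation is that all errors can be written *linearly* in $\nabla\Phi-I$ and $(\nabla\Phi)^{-1}-I$, with rough coefficients that are exponentially integrable. An argument of Yudovich type [15] then applies.

## 2. Particle paths

We use two classical results.

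**(Br)** [16, Theorem 3.6 and Lemma 3.3]. Let $\mathcal J\ge0$ be convex and lower semicontinuous on a Hilbert space. If $\mathcal J(Z_0)<\infty$ and $F$ is square integrable in time, then
$$\dot Z+\Xi=F,\qquad \Xi\in\partial\mathcal J(Z),\qquad Z(0)=Z_0$$
has a unique solution that is $H^1$ in time. The function $\mathcal J(Z)$ is absolutely continuous, with derivative $(\Xi,\dot Z)$.

**(DL)** [17]. A field $v\in L^2V$, extended by zero, has a flow $X(t,y)$. For a.e. $y$ this is an absolutely continuous integral curve. Each $X(t,\cdot):\Omega\to\Omega$ is essentially invertible and measure preserving. If $v^j\to v$ in $L^2V$, the flows converge in measure, uniformly in $t$. Finally, for $z\in L^2(Q)$ and spatial mollification $(\cdot)_\epsilon$,
$$v\cdot\nabla z_\epsilon-\operatorname{div}(vz)_\epsilon\to0\quad\text{in }L^1.$$

Write $z^\sharp(t,y)=z(t,X(t,y))$.

**Lemma 2.1.** *Let $L\in L^2(0,T)$ be trace-free and $\psi(\Sigma_0)<\infty$. The problem*
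$$\dot\Sigma+\Gamma=H(\Sigma,L),\qquad\Gamma\in\partial\psi(\Sigma),\qquad\Sigma(0)=\Sigma_0\tag{2.1}$$
*has a unique absolutely continuous solution, and*
$$|\Sigma(t)|\le|\Sigma_0|+\eta\int_0^t|L|,\qquad\int_0^T|\Gamma|^2\le2\psi(\Sigma_0)+\int_0^T|H(\Sigma,L)|^2.\tag{2.2}$$
*If $\psi$ is rotation invariant, $H$ may be replaced by $\eta L$ in (2.2). Solutions for $L_1,L_2$ with the same initial value satisfy*
$$|\Sigma_1-\Sigma_2|(t)\le\int_0^t(\eta+2|\Sigma_2|)\,|L_1-L_2|.\tag{2.3}$$

*Proof.* Freeze $\Sigma$ in $H$ and apply (Br). This defines a contraction in the supremum norm on intervals where $2\int|L|<1$, which gives existence. Monotonicity of $\partial\psi$, the inclusion $0\in\partial\psi(0)$ and (1.3) give (2.3) and the first bound in (2.2).

The second bound follows from $\frac d{dt}\psi(\Sigma)=\Gamma:H-|\Gamma|^2$. If $\psi$ is rotation invariant, then $\Gamma:(e^{\tau W}\Sigma e^{-\tau W}-\Sigma)\le0$ for all real $\tau$ and skew $W$. Hence $\Gamma:[W,\Sigma]=0$. ∎

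**Lemma 2.2.** *Let $v\in L^2V$, $z\in L^2(Q)$, $z_0\in L^2(\Omega)$ and $h\in L^1(Q)$. Suppose that*
$$\int_Q z(\partial_t\phi+v\cdot\nabla\phi)+h\phi+\int_\Omega z_0\phi(0)\ge0$$
*for all nonnegative $\phi\in C_c^1([0,T)\times\overline\Omega)$. Put $z^\sharp=z_0$ and $h^\sharp=0$ for $t<0$. Then, for a.e. $y$,*
$$\partial_tz^\sharp(\cdot,y)\le h^\sharp(\cdot,y)\quad\text{in }\mathcal D'(-\infty,T).$$

*Proof.* Extend everything by zero outside $\Omega$, and set $z=z_0$, $v=0$, $h=0$ for $t<0$. Then $\partial_tz+\operatorname{div}(vz)\le h$ in distributions. Mollify in space with parameter $\epsilon$ and in time with parameter $\epsilon'$. The chain rule gives
$$\partial_t(z_{\epsilon,\epsilon'})^\sharp\le\big[(h-\operatorname{div}(vz))_{\epsilon,\epsilon'}+v\cdot\nabla z_{\epsilon,\epsilon'}\big]^\sharp .$$
Let $\epsilon'\to0$ and then $\epsilon\to0$. By (DL) the bracket tends to $h$ in $L^1_{\rm loc}$, and composition with $X$ preserves this convergence. Test with a countable dense family of nonnegative functions of $t$. ∎

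**Proposition 2.3.** *Let $v\in L^2V$ and $S\in L^\infty L^2$. Then (1.6) holds for some integrable $G\in\partial\psi(S)$ if and only if, for a.e. $y$, the function $S^\sharp(\cdot,y)$ agrees a.e. with the solution of (2.1) for $L=(\nabla v)^\sharp(\cdot,y)$ and $\Sigma_0=S_0(y)$. In that case the conclusions of Theorem A(3) hold.*

*Proof.* For necessity, apply Lemma 2.2 to the components of $\pm S$.

Conversely, $\Gamma=H(S,\nabla v)^\sharp-\partial_tS^\sharp$ is jointly measurable. By (2.2), $\Sigma^*(y)=\sup_t|S^\sharp(t,y)|$ belongs to $L^2(\Omega)$, and
$$\|\Gamma(\cdot,y)\|_{L^2(0,T)}\le(2\psi(S_0(y)))^{1/2}+(\eta+2\Sigma^*(y))\|L(\cdot,y)\|_{L^2(0,T)}.$$
The right side is integrable in $y$. So $G^\sharp=\Gamma$ defines $G\in L^1(Q)$. Multiplying (2.1) by $\phi^\sharp$ and integrating gives (1.6).

Multiplying (2.1) by $\Sigma$ and using $\Gamma:\Sigma\ge0$ gives (1.8). Thus $S$ is weakly continuous in $L^2$ with continuous norm, hence continuous. The $L^2$ bounds on $G$ follow from Lemma 2.1. ∎

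## 3. The diffusive system

Let $T_k$ be the projection of $\mathbb M$ onto the ball of radius $k$. Define
$$\theta_k(Y)=\tfrac12|Y-T_kY|^2,\qquad\beta_k(Y)=\tfrac12|Y|^2-\theta_k(Y).$$
Both functions are convex. Their gradients $Y-T_kY$ and $T_kY$ are Lipschitz and have the form $\vartheta(|Y|)Y$ with $0\le\vartheta\le1$.

**Lemma 3.1.** *Let $(v,S)$ be a generalized solution, $B\in\partial\psi(A)$, $\beta\in\{\beta_k,\theta_k\}$ and $0\le\phi\in C^1(\overline Q)$. For a.e. $t$,*
$$\begin{aligned}\int_\Omega\phi\,\beta(S-A)\Big|_0^t\le\int_{Q_t}&\beta(S-A)(\partial_t\phi+v\cdot\nabla\phi)-\gamma\nabla[\beta(S-A)]\cdot\nabla\phi\\&+\phi\,\beta'(S-A):\big(H(A,\nabla v)-B\big),\end{aligned}\tag{3.1}$$
*where $S(0)=S_0$.*

*Proof.* We prove the inequality for a regular problem and then approximate $S$.

*The regular problem.* On $L^2(\Omega;\mathbb M)$ let $\mathcal J(Z)=\int\frac\gamma2|\nabla Z|^2+\psi(Z)$. If $\Xi\in\partial\mathcal J(Z)$, comparison with $Z+\epsilon(Y-Z)$ gives
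$$(\Xi,Y-Z)\le\int_\Omega\gamma\nabla Z\cdot\nabla(Y-Z)+\psi(Y)-\psi(Z)\qquad(Y\in H^1).\tag{3.2}$$

Let $\tilde v\in C_c^\infty(Q)$ be solenoidal and put $\tilde W=(\nabla\tilde v)^a$. Let $F$ and $Z_0$ be bounded and $\mathbb M$-valued, with $\mathcal J(Z_0)<\infty$. Then
$$\partial_tZ+\Xi=F-\tilde v\cdot\nabla Z+[\tilde W,Z],\qquad\Xi\in\partial\mathcal J(Z),\qquad Z(0)=Z_0\tag{3.3}$$
has a solution in $H^1L^2\cap L^\infty H^1$. Indeed, freeze $Z$ on the right and use (Br). By (3.2), the resulting map has Lipschitz constant $O(\sqrt\tau)$ on $L^2(0,\tau;H^1)$. It is a contraction for a fixed small $\tau$, and we iterate.

For small $\epsilon$, the function $Y=Z-\epsilon\phi\beta'(Z-A)$ lies pointwise between $Z$ and $A$. Convexity and $\psi(Z)-\psi(A)\ge B:(Z-A)$ give
$$\psi(Y)-\psi(Z)\le-\epsilon\phi\,B:\beta'(Z-A).$$
Insert this in (3.2) and use the monotonicity of $\beta'$:
$$(\Xi,\phi\beta'(Z-A))\ge\int_\Omega\gamma\nabla[\beta(Z-A)]\cdot\nabla\phi+\phi\,B:\beta'(Z-A).$$
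Also $\beta'(Z-A):[\tilde W,Z-A]=0$. Testing (3.3) with $\phi\beta'(Z-A)$ therefore gives (3.1) for $Z$, with $\tilde v$ in place of $v$ and $F+[\tilde W,A]$ in place of $H(A,\nabla v)$.

Repeat this calculation with $A=B=0$, $\phi=1$ and $\beta=\theta_{k(t)}$, where $k(t)=\|Z_0\|_\infty+t\|F\|_{L^\infty}$. It gives
$$\frac d{dt}\int\theta_{k(t)}(Z)\le\int(|Z|-k)_+(|F|-k')\le0.$$
Hence $|Z|\le k(T)$.

*Approximation.* Choose bounded $F^j\to\eta(\nabla v)^s$ in $L^2(Q)$. Let $Z_0^j\to S_0$ be mollifications of the zero extension of $S_0$. Jensen's inequality gives $\mathcal J(Z^j_0)<\infty$. Put $k_j=\|Z_0^j\|_\infty+T\|F^j\|_{L^\infty}$, and then choose solenoidal $v^j\in C_c^\infty(Q)$ with
$$(1+k_j)\|v^j-v\|_{L^2V}\to0.$$

Use the corresponding solution $Z^j$ of (3.3) in (1.7), and apply (3.2) with $Y=S$. After integrating the transport term by parts,
$$\begin{aligned}\tfrac12\|(S-Z^j)(t)\|^2+\gamma\int_{Q_t}|\nabla(S-Z^j)|^2\le{}&\tfrac12\|S_0-Z_0^j\|^2+\int_{Q_t}(\eta(\nabla v)^s-F^j):(S-Z^j)\\&+\int_{Q_t}\big((v-v^j)\cdot\nabla S\big):Z^j+[(\nabla v-\nabla v^j)^a,Z^j]:S.\end{aligned}$$
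The last integral is at most $Ck_j\|v-v^j\|_{L^2V}\|S\|_{L^2H^1}\to0$. So $Z^j\to S$ in $L^\infty L^2\cap L^2H^1$, and we can pass to the limit in the inequality for $Z^j$. ∎

For $\lambda>0$ let $\psi_\lambda(Z)=\min_Y\{\psi(Y)+|Z-Y|^2/(2\lambda)\}$, and put $\psi_0=\psi$. For $\lambda>0$, the function $\psi_\lambda$ is convex and nonnegative, vanishes at $0$, and has a Lipschitz gradient. Moreover,
$$B\in\partial\psi(A)\quad\Longrightarrow\quad B\in\partial\psi_\lambda(A+\lambda B).\tag{3.4}$$

**Lemma 3.2** (cf. [2]). *For $\gamma,\lambda>0$ there is a generalized solution with potential $\psi_\lambda$.*

*Proof.* Use Galerkin's method with eigenfunctions of $\mathcal A$ and of the Neumann Laplacian. The energy identity bounds both unknowns in $L^\infty L^2\cap L^2H^1$. Their time derivatives are then bounded in $L^{4/3}V^*$ and $L^{4/3}(H^1)^*$. By the Aubin–Lions lemma, a subsequence converges strongly in $L^2(Q)$.

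The limit satisfies both equations weakly, and each unknown satisfies its own energy inequality. Subtract the stress equation tested with $Z$ from the stress energy inequality, and add the identity for $\frac12\|Z\|^2$. Convexity of $\psi_\lambda$ gives (1.7). ∎

## 4. Proof of Theorem A

Part 3 is Proposition 2.3. To prove parts 1 and 2 together, let $(v_n,S_n)$ be generalized solutions with $\gamma_n\to0$ and potentials $\psi_{\lambda_n}$, where $0\le\lambda_n\to0$.

### Step 1. Weak limits

Add (1.5) to (1.7) with $Z=0$. This bounds $v_n$ in $L^\infty L^2\cap L^2V$, $S_n$ in $L^\infty L^2$, and $\sqrt{\gamma_n}\nabla S_n$ in $L^2(Q)$. Also $\partial_tv_n$ is bounded in $L^{4/3}V^*$. Along a subsequence,
$$v_n\to v\ \text{ in }L^3(Q),\qquad(S_n,\nabla v_n)\rightharpoonup(S,\nabla v)\ \text{ in }L^2(Q),$$
and $(v,S)$ solves (1.1) weakly.

We may assume that $(S_n,\nabla v_n)$ generates a Young measure. Denote its variables by $(Z,L)$ and its averages by $\langle\cdot\rangle$. Then $\langle|Z|^2+|L|^2\rangle\in L^1(Q)$. Put
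$$\zeta=\langle|Z-S|^2\rangle,\qquad w_n=v_n-v.$$

### Step 2. Stress oscillations control velocity oscillations

We claim that
$$\langle|L-\nabla v|^2\rangle\le(\eta/\mu)^2\zeta\quad\text{a.e.}\tag{4.1}$$

Fix a cylinder $\mathcal C\Subset Q$. The field $w_n$ solves the evolutionary Stokes system with force $\operatorname{div}F_n$, where
$$F_n=\eta(S_n-S)-(v_n\otimes v_n-v\otimes v).$$
For fixed $k$ we have $\lim_n\int_{\mathcal C}|T_k(S_n-S)|^2\le\int_{\mathcal C}\zeta$. So if $k_n\to\infty$ slowly enough, $Y_n=T_{k_n}(S_n-S)$ satisfies
$$\limsup\int_{\mathcal C}|Y_n|^2\le\int_{\mathcal C}\zeta,\qquad F_n-\eta Y_n\to0\ \text{ in }L^{3/2}(\mathcal C).$$

Let $U_n$ solve the evolutionary Stokes system in $\mathbb R^d$ with zero initial value and force $\operatorname{div}(1_{\mathcal C}F_n)$. Then $\nabla U_n=\mathcal T(1_{\mathcal C}F_n)$. The singular integral $\mathcal T$ is bounded on $L^{3/2}$, and the energy estimate gives $\|\mathcal T\|_{L^2\to L^2}\le1/\mu$.

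The map $F_n\mapsto U_n$ is convolution with the gradient of the Oseen kernel, which is locally integrable in space-time. It is therefore compact on $L^{3/2}(\mathcal C)$. Since $F_n\rightharpoonup0$, we get $U_n\to0$ in that space.

The curl of $w_n-U_n$ solves the heat equation in $\mathcal C$ and tends weakly to zero in $L^{3/2}$. Hence it tends to zero locally uniformly. The interior div–curl estimate gives $\nabla(w_n-U_n)\to0$ in $L^{3/2}_{\rm loc}(\mathcal C)$.

Thus $\nabla w_n-\eta\mathcal T(1_{\mathcal C}Y_n)\to0$ in measure on $\mathcal C$, and these two sequences generate the same Young measure. By lower semicontinuity,
$$\int_{\mathcal C}\langle|L-\nabla v|^2\rangle\le(\eta/\mu)^2\int_{\mathcal C}\zeta.$$
Since $\mathcal C$ is arbitrary, (4.1) follows.

### Step 3. A weak–strong argument on each path

Fix $B\in\partial\psi(A)$. By (3.4), we can apply (3.1) to $S_n$ with $\beta=\beta_k$ and the pair $(A+\lambda_nB,B)$. The diffusion term is $O(k\sqrt{\gamma_n})$. Letting $n\to\infty$ gives the hypothesis of Lemma 2.2 with
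$$z=\langle\beta_k(Z-A)\rangle,\qquad z_0=\beta_k(S_0-A),\qquad h=\langle T_k(Z-A):(H(A,L)-B)\rangle.$$
Apply that lemma, and let $k\to\infty$ on a.e. path by dominated convergence. Then $z$ tends to $\frac12(\zeta+|S-A|^2)$. By (1.3) and (4.1), the limit of $h$ is at most
$$(S-A):(H(A,\nabla v)-B)+\tfrac\eta\mu(\eta+2|A|)\zeta.$$

Do this for a countable dense subset of the graph of $\partial\psi$, and fix $y$ outside the resulting null set. Let $\bar S(t)$, $\bar L(t)$, $\bar\zeta(t)$ be the values of $S$, $\nabla v$, $\zeta$ along the path. We may assume $\bar S,\bar L\in L^2(0,T)$, $\bar\zeta\in L^1(0,T)$ and $\psi(S_0(y))<\infty$. Define
$$\begin{aligned}e(t,A)&=\tfrac12\bar\zeta+\tfrac12|\bar S-A|^2,\\ r(t,A,B)&=(\bar S-A):(H(A,\bar L)-B)+\tfrac\eta\mu(\eta+2|A|)\bar\zeta.\end{aligned}$$
For $t<0$ set $\bar S=S_0(y)$, $\bar\zeta=0$ and $r=0$. We have shown that $\partial_te\le r$ in $\mathcal D'(-\infty,T)$.

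Convolve in $t$, at fixed $(A,B)$, with a mollifier supported in $(0,\epsilon)$. Then $\partial_te_\epsilon\le r_\epsilon$ at every time. By continuity in $(A,B)$, this holds on the whole graph of $\partial\psi$.

Let $(\Sigma,\Gamma)$ solve (2.1) with $L=\bar L$ and $\Sigma_0=S_0(y)$. We have $e_\epsilon(0,\Sigma_0)=0$ and $\partial_Ae_\epsilon=A-\bar S_\epsilon$. The chain rule gives
$$e_\epsilon(t,\Sigma(t))\le\int_0^t r_\epsilon(\tau,\Sigma,\Gamma)-(\bar S_\epsilon-\Sigma):\dot\Sigma\,d\tau .$$
Since $\Sigma$ is bounded and $\Gamma,\dot\Sigma\in L^2$, we may let $\epsilon\to0$. Using $\dot\Sigma=H(\Sigma,\bar L)-\Gamma$, we obtain, for a.e. $t$,
$$\tfrac12\bar\zeta(t)+\tfrac12|\bar S(t)-\Sigma(t)|^2\le\tfrac\eta\mu\big(\eta+2\sup|\Sigma|\big)\int_0^t\bar\zeta.$$
Gronwall's lemma gives $\bar\zeta=0$ and $\bar S=\Sigma$.

Hence $\zeta=0$, so $S_n\to S$ in measure. By Proposition 2.3, $S$ satisfies (1.6).

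### Step 4. No concentration

Write $w_n=u_n+r_n$, where both terms have zero initial value and
$$\partial_tu_n+\mathcal Au_n=\eta\mathbb P\operatorname{div}(S_n-S),\qquad\partial_tr_n+\mathcal Ar_n=\mathbb P(v\cdot\nabla v-v_n\cdot\nabla v_n).$$
By the Aubin–Lions lemma, $u_n\to0$ in $L^2(Q)$. Therefore $r_n\to0$ in $L^2(Q)$ too.

Interpolation gives $D(\mathcal A^{1/4})\subset L^3$. The force for $r_n$ is bounded in $L^1L^{3/2}$, hence in $L^1(0,T;D(\mathcal A^{1/4})^*)$. Since $\|\mathcal A^{7/8}e^{-t\mathcal A}\|\le Ct^{-7/8}$, the sequence $r_n$ is bounded in $L^1(0,T;D(\mathcal A^{5/8}))$. Interpolating again gives $r_n\to0$ in $L^1V$.

The energy identity for $u_n$ gives $\eta\int_{Q_t}(S_n-S):\nabla u_n\le0$. Since $S_n$ is bounded in $L^\infty L^2$, it follows that
$$\limsup_n\ \eta\int_{Q_t}S_n:\nabla v_n\le\eta\int_{Q_t}S:\nabla v.$$

Use (3.1) with $\beta=\theta_k$, $A=B=0$ and $\phi=1$. By Step 3, $T_kS_n\to T_kS$ in $L^2(Q)$. Thus, for a.e. $t$,
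$$\limsup_n\int_\Omega\theta_k(S_n(t))\le\int_\Omega\theta_k(S_0)+\eta\|S-T_kS\|_{L^2(Q)}\|\nabla v\|_{L^2(Q)}.$$
The right side tends to zero as $k\to\infty$. The integrals on the left are uniformly bounded, so the reverse Fatou lemma gives
$$\lim_k\limsup_n\|S_n-T_kS_n\|_{L^2(Q)}=0.$$

Hence $S_n\to S$ in $L^2(Q)$. It follows that $u_n\to0$ in $L^2V$, and then that $v_n\to v$ in $L^aV$ for $a<2$. Inequality (1.5) now passes to the limit. This proves Theorem A. ∎

## 5. Solutions with bounded stress

From now on we assume the hypotheses of Theorem B. Every weak solution then has $|S|\le\sigma$ and $G\in L^2(Q)$. Put $q=2d$.

We use the following standard facts on smooth bounded domains.

* The global and local $W^{k,a}$ estimates for the stationary Stokes system [18].
* Maximal $L^2L^q$ regularity for $\partial_t+\mathcal A$ [19].
* For $1<a<\infty$ and $a\le b\le\infty$, the bound
$$\|e^{-t\mathcal A}\mathbb P\operatorname{div}F\|_b\le C(\mu t)^{-\frac12-\frac d2(\frac1a-\frac1b)}e^{-c\mu t}\|F\|_a,\tag{5.1}$$
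and its analogue without $\operatorname{div}$ and without the factor $(\mu t)^{-1/2}$ [20].
* The Prodi–Serrin theorem [21, Chapter V]: for a given force in $L^2H^{-1}$, a Leray–Hopf solution in a Serrin class satisfies the energy equality and is the only Leray–Hopf solution.

**Lemma 5.1.** *Let $|S|\le\sigma$. Let $u\in V$ and the mean-zero pressure $p$ solve*
$$-\mu\Delta u+\nabla p=\eta\operatorname{div}S.\tag{5.2}$$
*Then $\int_\Omega e^{c(|\nabla u|+|p|)}\le C$, where $c,C>0$ depend only on $\Omega,\mu,\eta,\sigma$.*

*Proof.* Fix $x_0\in\Omega$ and $\varrho>0$, and put $B_j=\Omega\cap B(x_0,2^j\varrho)$. Decompose
$$S=S1_{B_1}+\sum_{j\ge1}S1_{B_{j+1}\setminus B_j},$$
and correspondingly $(\nabla u,p)=\sum_{j\ge0}U_j$. The $L^2$ estimate gives $\|U_j\|\le C(2^j\varrho)^{d/2}$.

For $j\ge1$ the force vanishes in $B_j$. The local interior and boundary estimates bound the Lipschitz constant of $U_j$ on $B_{j-1}$ by $C(2^j\varrho)^{-1}$. Its oscillation on $B_0$ is therefore at most $C2^{-j}$. Summing bounds $(\nabla u,p)$ in $BMO(\Omega)$, and the John–Nirenberg inequality applies. ∎

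Call $v_0$ *admissible* if $d=2$, or if $d=3$ and $v_0\in L^\rho$ for some $\rho>3$.

**Lemma 5.2.** *Let $(v,S)$ be a weak solution.*

*(a) If $v_0$ is admissible, then*
$$c_v(t):=t^{1/4}\|v(t)\|_q+t^{1/2}\|v(t)\|_\infty$$
*tends to zero as $t\to0$, and belongs to $L^2((0,t_0),dt/t)$ for some $t_0>0$.*

*(b) If $v$ satisfies the hypothesis of Theorem B(2), then $v\in L^\infty L^\rho$.*

*(c) In both cases of Theorem B(3), $v\in L^\infty L^6$.*

*Proof.* We use Kato's method [22], regarding $S$ as given. Write (1.1) as
$$v=v^{\rm lin}-\mathcal B(v,v),\qquad\mathcal B(v,v')=\int_0^te^{-(t-\tau)\mathcal A}\mathbb P\operatorname{div}(v\otimes v')\,d\tau.$$
Here $v^{\rm lin}$ solves the evolutionary Stokes system with initial value $v_0$ and force $\eta\operatorname{div}S+f$. Any fixed point $v^*\in L^4L^q$ has $v^*\otimes v^*\in L^2(Q)$. It is thus a Leray–Hopf solution in a Serrin class, and so equals $v$.

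(a) By (5.1),
$$c_{\mathcal B(v,v')}(t)\le C\int_0^1(1-\lambda)^{-3/4}\lambda^{-3/4}\,c_v(\lambda t)\,c_{v'}(\lambda t)\,d\lambda.$$
So $\mathcal B$ is bounded, uniformly in $t_0$, for the norm $\|c_v\|_{L^\infty}+\|c_v\|_{L^2(dt/t)}$ on $(0,t_0)$. This norm controls $L^4L^q$.

The norm of $v^{\rm lin}$ tends to zero with $t_0$. Indeed, the force contributes $O(t^{1/2})$ to $c_{v^{\rm lin}}$. If $d=3$, we may take $\rho\le6$, and $v_0$ contributes $O(t^{1/2-3/(2\rho)})$. If $d=2$, it contributes at most $C\|(t\mathcal A)^{1/4}e^{-t\mathcal A/2}v_0\|$, and the spectral theorem gives the claim. The contraction principle proves (a).

(b) The kernel of $\mathcal B$ from $L^{\rho/2}$ to $L^\rho$ is $O(t^{-1+1/s})$. Take an initial interval on which $\|v\|_{L^sL^\rho}$ is small. By the Hardy–Littlewood–Sobolev inequality, $v'\mapsto v^{\rm lin}-\mathcal B(v,v')$ is a contraction in both $L^sL^\rho$ and $L^{3s}L^\rho$. Hence $v\in L^{3s}L^\rho$ there, and Hölder's inequality gives $v\in L^\infty L^\rho$. Finitely many such intervals cover $[0,T]$.

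(c) On $L^\infty L^6$, the norm of $\mathcal B$ is at most $C\mu^{-1}\min\{1,(\mu T)^{1/4}\}$. The norm of $v^{\rm lin}$ is at most $C\|v_0\|_6+C\mu^{-1}(\eta\sigma+\|f\|_{L^\infty})$. Apply the contraction principle. ∎

Part (c) proves Theorem B(3).

The next lemma shows that the spatially rough part of $v$ is the stationary response to $S$. The splitting is analogous to the effective viscous flux of compressible flow.

**Lemma 5.3.** *Let $v_0$ be admissible. Let $(u(t),p(t))$ solve (5.2) for $S(t)$, and put $r=v-u$. On some interval $(0,t_0)$ with $t_0\le1$, the acceleration $a=\partial_tv+v\cdot\nabla v$ satisfies*
$$a+\nabla\pi-f=\operatorname{div}\mathsf T=\mu\Delta r,\qquad\mathsf T=\mu\nabla v+\eta S-pI,\tag{5.3}$$
*for some $\pi$. Moreover $t^{1/2}\|v\|_\infty\le1$, and there is $\kappa\in L^2(0,t_0)$ with*
$$\|v\|_\infty+t^{1/2}\|\nabla r\|_\infty+t^{3/4}\big(\|r\|_{W^{2,q}}+\|a\|_q+\|\nabla\pi\|_q\big)\le\kappa(t).\tag{5.4}$$

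*Proof.* For a smooth vector field $\phi$, let $(\varphi,\chi)$ solve
$$-\Delta\varphi+\nabla\chi=\phi,\qquad\varphi\in V.\tag{5.5}$$
Then $(u,\phi)=-\frac\eta\mu(S,\nabla\varphi)$. Use (1.6), the estimate $\|\varphi\|_{W^{2,q'}}\le C\|\phi\|_{q'}$, and the embedding $W^{1,q'}\subset L^2$. They give
$$\|\partial_tu\|_q\le C\big(\|v\|_q+\|H(S,\nabla v)-G\|\big)\in L^2(0,T).$$
By Lemmas 5.1 and 5.2(a), it follows that
$$\partial_tr+\mathcal Ar+\mathbb P(v\cdot\nabla r)=F:=\mathbb P(f-v\cdot\nabla u)-\partial_tu\in L^2(0,t_0;L^q),$$
and that $t^{-1/4}\|r\|_q\in L^2(0,t_0)$.

Choose $t_0$ so that $\epsilon=\sup_{t<t_0}t^{1/2}\|v\|_\infty$ is small. On $(t/4,t)$, a field $\tilde r$ with zero initial value satisfies
$$\|v\cdot\nabla\tilde r\|_{L^2L^q}\le C\epsilon\big(\|\partial_t\tilde r\|_{L^2L^q}+\|\tilde r\|_{L^2W^{2,q}}\big).$$
So maximal regularity on this interval persists with the drift term. The solution of this linear problem is also unique in the energy class. Apply these two facts to $r$ times a cutoff in time:
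$$\int_{t/2}^t\tau^{3/2}\big(\|\partial_tr\|_q^2+\|r\|_{W^{2,q}}^2\big)\,d\tau\le C\int_{t/4}^t\big(\tau^{-1/2}\|r\|_q^2+\|F\|_q^2\big)\,d\tau.$$
Summing over dyadic $t$ gives $t^{3/4}(\|\partial_tr\|_q+\|r\|_{W^{2,q}})\in L^2(0,t_0)$. The Gagliardo–Nirenberg inequality gives
$$t^{1/4}\|\nabla r\|_q+t^{1/2}\|\nabla r\|_\infty\le C\big(t^{3/4}\|r\|_{W^{2,q}}+t^{-1/4}\|r\|_q\big).$$
These estimates bound $a=\partial_tr+\partial_tu+v\cdot\nabla v$. By (1.1), the field $\mu\Delta r+f-a$ is a gradient, which we call $\nabla\pi$. ∎

## 6. Proof of Theorem B

Let $(v_i,S_i)$, $i=1,2$, be weak solutions with the same data and admissible $v_0$. Steps 1–5 show that they coincide for a short time. We apply Lemma 5.3 to both solutions and put $\kappa=\kappa_1+\kappa_2$.

### Step 1. The relative deformation gradient

Let $X_i$ be the flows, and define
$$L_i=\nabla v_i\circ X_i,\qquad\delta=|L_2-L_1|,\qquad\ell=|L_1|+|L_2|,\qquad g=1+\sum_i(|\nabla u_i|+|p_i|)\circ X_i.$$
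For some $c_0>0$,
$$\ell\le g+\kappa t^{-1/2},\qquad\sup_t\int_\Omega e^{c_0g}\le C.\tag{6.1}$$
Decrease $t_0$ so that $16t_0\le c_0$.

A dot will denote the time derivative at fixed label $y$. Define $M,N,h$ by
$$\dot M=L_2M-ML_1,\qquad\dot N=L_1N-NL_2,\qquad\dot h=\delta+\ell h,$$
with $M(0)=N(0)=I$ and $h(0)=0$. Gronwall's lemma gives
$$|M-I|,\ |N-I|\le h\le\exp\int_0^{t_0}\ell\,dt.\tag{6.2}$$

We claim that the right side belongs to $L^8(\Omega)$. By Young's inequality,
$$\exp\int_\tau^t\kappa(t')\,t'^{-1/2}\,dt'\le C(t/\tau)^{1/16}.\tag{6.3}$$
For fixed $y$, put $\tau=(1+\int_0^{t_0}\ell^2dt)^{-1}$. Then $\int_0^{\min(\tau,t_0)}\ell\le1$. Using (6.1) and (6.3) on the remaining interval gives
$$\exp\int_0^{t_0}\ell\le C\Big(1+\int_0^{t_0}\ell^2\Big)^{1/16}\exp\int_0^{t_0}g.$$
The first factor is in $L^{16}(\Omega)$ because $\ell\in L^2(Q)$. The second is in $L^{16}(\Omega)$ by Jensen's inequality and (6.1). This proves the claim.

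Put
$$m(t)=\|h(t)\|,\qquad R(t)=\|(g+\kappa t^{-1/2})h\|,\qquad e_\Lambda(t)=\|g1_{\{g>\Lambda\}}h\|.$$
Then $m\le R$. Hölder's inequality gives $gh\in L^2(Q_{t_0})$ and
$$\int_0^{t_0}e_\Lambda^2\,dt\le Ce^{-c_0\Lambda/4}.\tag{6.4}$$
Also $\dot h\le\delta+gh+\kappa t^{-1/2}h$. By (6.3) and the Cauchy–Schwarz inequality,
$$m(t)\le C\int_0^t(t/\tau)^{1/16}\big(\|\delta\|+\|gh\|\big)\,d\tau=o(\sqrt t)\qquad(t\to0).\tag{6.5}$$

### Step 2. Change of variables

Let $\Phi=X_2\circ X_1^{-1}$ and write $\hat\varphi=\varphi\circ\Phi$. This map preserves measure. From now on, functions of $y$ are also regarded as functions of $x=X_1(t,y)$. Thus $L_1=\nabla v_1$ and $L_2=\widehat{\nabla v_2}$.

For scalar $\varphi,\phi\in C^1(\overline\Omega)$ and a vector field $F\in C^1(\overline\Omega)$, we claim that
$$\int_\Omega\hat\varphi\,\nabla\phi+\phi\,M^\top\widehat{\nabla\varphi}=\int_{\partial\Omega}\varphi\phi\,\nu,\qquad\int_\Omega\widehat{\operatorname{div}F}\,\phi+N\hat F\cdot\nabla\phi=\int_{\partial\Omega}\phi\,F\cdot\nu,\tag{6.6}$$
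where $\nu$ is the outer normal.

To prove this, let $u_i^j$ solve (5.2) with $S_i$ mollified in space, and put $v_i^j=u_i^j+1_{\{t>1/j\}}r_i$. These fields lie in $L^1(0,t_0;C^1(\overline\Omega))$ and converge to $v_i$ in $L^2V$. Their relative flow $\Phi^j$ is a volume-preserving $C^1$ diffeomorphism that fixes $\partial\Omega$.

The corresponding matrices are $M^j=\nabla\Phi^j$ and $N^j=(\nabla\Phi^j)^{-1}$. So (6.6) holds for $\Phi^j$, by the divergence theorem and a change of variables.

By (DL), $X_i^j\to X_i$ in measure, and hence $L_i^j\to L_i$ in $L^2$. The $L^8$ bound of Step 1 is uniform in $j$. Along a subsequence, therefore, $M^j(t)\to M(t)$ and $N^j(t)\to N(t)$ in $L^2(dy)$. Write the volume integrals in the variable $y$ and pass to the limit. This proves (6.6).

By density, we obtain two rules.

* If $\varphi\in H^1$, then $\hat\varphi\in W^{1,1}$ has the same trace as $\varphi$, and $\nabla\hat\varphi=M^\top\widehat{\nabla\varphi}$.
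* If $F$ and $\operatorname{div}F$ are in $L^2$, then $\widehat{\operatorname{div}F}=\operatorname{div}(N\hat F)$.

In particular, $\Phi-\mathrm{id}\in H_0^1$ has gradient $M-I$. Poincaré's inequality and (2.3) give
$$\|\Phi-\mathrm{id}\|\le Cm,\qquad|\hat S_2-S_1|\le(\eta+2\sigma)h.\tag{6.7}$$

### Step 3. The difference equation

Put $w=\hat v_2-v_1$. For a.e. $t$ we have $w\in H_0^1$, with
$$\nabla w=L_2-L_1+L_2(M-I),\qquad|\operatorname{div}w|\le\ell h.\tag{6.8}$$
Lemma 2.2, applied after a cutoff in time, shows that $v_i\circ X_i$ has time derivative $a_i\circ X_i$ for $t>0$. Hence $\dot w=\hat a_2-a_1$. Using (5.3) and Step 2, we find
$$\partial_tw+\operatorname{div}(w\otimes v_1)-\mu\Delta w+\nabla\Pi=\operatorname{div}E+(M-I)^\top\widehat{\nabla\pi_2}+\hat f-f,\tag{6.9}$$
where $\Pi=\hat p_2-p_1+\hat\pi_2-\pi_1$ and
$$E=\hat{\mathsf T}_2(N-I)^\top-\mu L_2(M-I)+\eta(\hat S_2-S_1).$$
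No products of $M-I$ and $N-I$ occur. Consequently,
$$\|E\|\le CR.\tag{6.10}$$

To estimate the force, extend $z\in H_0^1$ by zero. With $\mathcal M$ the maximal function, the standard inequality
$$|z(x)-z(x')|\le C|x-x'|\big(\mathcal M|\nabla z|(x)+\mathcal M|\nabla z|(x')\big)$$
holds for $x,x'$ outside a null set. Together with (6.7), it gives
$$|(\hat f-f,z)|=|(\hat f,z-\hat z)|\le Cm\|\nabla z\|.\tag{6.11}$$

### Step 4. Correcting the divergence

Write $w=z+b$, where $z$ is the projection of $w$ onto $V$ for the inner product $(\nabla\cdot,\nabla\cdot)$. The field $b$ has the least Dirichlet norm among $H_0^1$ fields with divergence $\operatorname{div}w$. Solvability of the divergence equation [18] and (6.8) therefore give
$$\|\nabla b\|\le CR,\qquad\|\delta\|\le\|\nabla z\|+CR.\tag{6.12}$$

Put $J=(I-N)\hat v_2$. The second identity in (6.6), with $F=v_2$, gives $(N\hat v_2,\nabla\chi)=0$. Hence
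$$(w,\nabla\chi)=(J,\nabla\chi)\qquad(\chi\in H^1).\tag{6.13}$$
For $(\varphi,\chi)$ as in (5.5), it follows that $(b,\phi)=(b,\nabla\chi)=(J,\nabla\chi)$. Thus $b=\mathcal RJ$, where $\mathcal R$ is the adjoint of $\phi\mapsto\nabla\chi$. By Stokes regularity, $\mathcal R$ is bounded on $L^k$ for $1<k<\infty$. Lemma 5.3 now gives
$$\|b\|\le Ct^{-1/2}m,\qquad\|b\otimes v_1\|\le C\kappa t^{-1/2}m\le CR.\tag{6.14}$$

Next, differentiate $(J,\nabla\chi)$ in the variable $y$, and apply (6.13) to the function $v_1\cdot\nabla\chi$:
$$\frac d{dt}(J,\nabla\chi)=(\dot J,\nabla\chi)+(J,\nabla^2\chi\,v_1)=\big(\dot J-L_1J-v_1\operatorname{div}w,\ \nabla\chi\big).$$
Here $\dot J=-\dot N\hat v_2+(I-N)\hat a_2$ and $|\dot N|\le\delta+\ell h$. Therefore $\partial_tb=\mathcal R(K_1+K_2)$, where $K_2=(I-N)\hat a_2$ and
$$\|K_1\|\le C\big(\|v_1\|_\infty+\|v_2\|_\infty\big)(\|\delta\|+R).\tag{6.15}$$
Fix $k$ by $1/k=1/2+1/q$. By (5.4),
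$$\|K_2\|_k+\|(M-I)^\top\widehat{\nabla\pi_2}\|_k\le C\kappa t^{-3/4}m.\tag{6.16}$$
The dual exponent is $k'=2d/(d-1)$, so $\|z\|_{k'}\le C\|z\|^{1/2}\|\nabla z\|^{1/2}$.

### Step 5. The uniqueness estimate

Away from $t=0$, the preceding bounds give $z\in L^2V\cap H^1V^*$. We may therefore test (6.9) with $z$. Since $(\nabla b,\nabla z)=0$ and $(z\otimes v_1,\nabla z)=0$, estimates (6.10)–(6.16) yield
$$\frac12\frac d{dt}\|z\|^2+\mu\|\nabla z\|^2\le CR\|\nabla z\|+C\kappa(\|\nabla z\|+R)\|z\|+C\kappa t^{-3/4}m\|z\|^{1/2}\|\nabla z\|^{1/2}.$$
Because $\kappa t^{-1/2}m\le R$, the last term is at most
$$C\Big(R\cdot\frac mt\cdot\kappa\|z\|\cdot\|\nabla z\|\Big)^{1/2}.$$
By Young's inequality, for every $\alpha>0$,
$$\frac d{dt}\|z\|^2+\mu\|\nabla z\|^2\le\frac{\alpha m^2}{2t^2}+C_\alpha\big(R^2+\kappa^2\|z\|^2\big).\tag{6.17}$$

For $\Lambda\ge1$ define $Y=(\Lambda+t^{-1})m^2$. We have $m'\le\|\delta\|+R\le\|\nabla z\|+CR$, so
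$$Y'+\frac{m^2}{2t^2}\le\Lambda Y+C_1\big(\|\nabla z\|^2+R^2\big).\tag{6.18}$$
Splitting $g$ at height $\Lambda$ gives $R\le(\Lambda+\kappa t^{-1/2})m+e_\Lambda$. Thus
$$R^2\le3(\Lambda+\kappa^2)Y+3e_\Lambda^2.\tag{6.19}$$

Choose $\alpha=\mu/C_1$ and put $\mathcal E=\|z\|^2+\alpha Y$. Combining (6.17)–(6.19),
$$\mathcal E'\le C_2(\Lambda+\kappa^2)\mathcal E+C_2e_\Lambda^2,$$
with $C_2$ independent of $\Lambda$.

As $t\to0$, we have $v_i(t)\to v_0$ in $L^2$ and $X_i(t)\to\mathrm{id}$ in measure. Hence $\|w(t)\|\to0$. Together with (6.5) and (6.14), this gives $\mathcal E(0+)=0$.

Since $\kappa\in L^2$, Gronwall's lemma and (6.4) imply
$$\alpha\,m(t)^2\le\mathcal E(t)\le C\exp\big(\Lambda(C_2t-c_0/4)\big).$$
Let $\Lambda\to\infty$. Then $m(t)=0$ for $t<\min\{t_0,c_0/(4C_2)\}$. By (6.7), $X_1=X_2$ and $S_1=S_2$ on this interval, and so $v_1=v_2$.

### Step 6. Continuation

If $d=3$, let $v_1$ be the velocity that satisfies Serrin's condition. In both dimensions $v_1$ satisfies the energy equality. Moreover $v_1(t)$ is admissible for every $t$; for $d=3$ this follows from Lemma 5.2(b) and weak continuity.

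Let $t_*$ be the supremum of the times up to which the two solutions agree, and suppose $t_*<T$. They agree at $t_*$, because the $v_i$ are weakly continuous and the $S_i$ are continuous in $L^2$. Subtracting the energy equality on $[0,t_*]$ from (1.5) shows that both velocities are Leray–Hopf solutions starting at $t_*$.

The properties of the stresses used in Sections 5 and 6 were $|S_i|\le\sigma$, $G_i\in L^2$, the stress equation and its form along paths. All of them persist after $t_*$. Steps 1–5 therefore extend the agreement beyond $t_*$, a contradiction. This proves parts 1 and 2 of Theorem B. ∎
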